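# FINITENESS OF THREE-DIMENSIONAL QUANTUM GRAVITY COUPLED WITH FERMIONS TO ALL ORDERS IN THE 1/N EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantum gravity coupled with matter in three dimensions is known to admit a finite quantization, provided that infinitely many matrices of anomalous dimensions are invertible. This hypothesis is unproved for interacting matter and false for free matter. It leads to a theory with infinitely many vertices, defined only below an effective Planck mass. In this paper I remove these restrictions for $N$ fermions, free or coupled with abelian Chern-Simons fields, by expanding in $1/N$ with $\kappa N$ fixed. In suitable variables the theory is renormalizable by power counting. The only obstruction to general covariance is an anomaly, whose coefficients are the beta functions of the cosmological constant and the masses. A finite set of conditions at order $1/N$ then implies finiteness to all orders. I verify these conditions for gravity coupled with Chern-Simons $U(1)$ gauge theory, at every value of the gauge coupling including zero. I also construct a finite, parity-invariant model with a flat vacuum, massless free fermions and no tachyon poles. The Newton constant has the same sign as in topologically massive gravity.

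## 1. Introduction

A theory that fails the power-counting test can still be predictive. Its divergences may cancel, or another expansion may behave better than the loop expansion, as happens in three-dimensional four-fermion models at large $N$ [1]. Three-dimensional gravity is a good place to test both possibilities. Without matter it is finite [2]. With matter it is usually treated as an effective theory; see [3] for a recent two-loop computation.

Anselmi asked whether finiteness survives the coupling with matter and obtained two results.

1) In the loop expansion, gravity coupled with Chern-Simons $U(1)$ gauge theory and massless fermions needs a four-fermion counterterm [4].

2) Gravity coupled with an interacting conformal field theory can be made finite by adding all the irrelevant operators and fixing their coefficients so that their beta functions vanish [5].

The second result has three limitations. It assumes that the matrix of anomalous dimensions is invertible at every level of irrelevant operators. In the example of [5] this is checked at the first level, and to my knowledge it has not been proved for any model. It excludes free matter, for which those matrices vanish. Finally, it holds only below an effective Planck mass, of order $g^4/\kappa$ in the example. The later theory of the infinite reduction of couplings keeps hypotheses of the same kind [6].

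The $1/N$ expansion has also been applied to gravity [7]. In three dimensions, Kugo gave a formal argument for renormalizability with minimally coupled scalars, which improve the propagators of all components of the metric. It is reviewed by Mizoguchi and Yamamoto [8], who found a spin-2 tachyon for a positive Newton constant. Compère and Marolf showed that the leading order is stable for the opposite sign [9]. However, fermions do not improve the propagator of the conformal factor [8], so Kugo's power counting does not apply to them. The same obstacle is known in topologically massive gravity [10]. None of these works establishes finiteness.

Here I prove two statements, with no hypothesis on anomalous dimensions.

**A)** Gravity coupled with Chern-Simons $U(1)$ gauge theory and $N$ fermions, which is the example of [5], is finite to all orders in $1/N$ for every value of $g^2N$. So is gravity coupled with $N$ free fermions. No irrelevant vertex is needed. It suffices to fix the cosmological constant and the fermion mass as series in $1/N$, which begin with
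$$
\Lambda=\frac{4096}{3\kappa^2N^2}\left[1+O(1/N)\right],\qquad m_0=O\!\left(\frac1{\kappa N^2}\right).\tag{1.1}
$$

**B)** There is a parity-invariant model of the same type that is finite and has a flat vacuum to all orders in $1/N$. Its propagators have no poles at nonzero Euclidean momenta. At low energies it describes gravity coupled with massless free fermions.

Neither statement involves an expansion in powers of the energy.

The idea is to write the conformal factor as a scalar field $\chi$. The Einstein term becomes its kinetic term, the cosmological term becomes $\chi^6$, and the masses become Yukawa couplings. The fermion loops supply the remaining propagators, and every interaction is then marginal. General covariance survives quantization precisely when these few couplings do not run.

The proposal that a theory written with the conformal factor as a matter field should have vanishing beta functions was made by 't Hooft in four dimensions [11]. The order-by-order solution of such conditions is borrowed from finite supersymmetric theories [12]. The new ingredients are the classification of the anomalies, the gravitational beta functions and the two finite models.

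Section 2 sets up the expansion. Section 3 reduces finiteness to a condition at order $1/N$. Sections 4 and 5 contain the calculation of the beta functions, and section 6 proves A and B. Section 7 discusses the limits of the result, and section 8 concludes. The appendix contains an estimate used in section 6.

## 2. Structure of the 1/N expansion

**The models.** I consider a finite number of groups of two-component Dirac fermions. Group $j$ has $N_j=\nu_jN$ members, with $\sum_j\nu_j=1$. It is either neutral or charged under its own $U(1)$ field. The Euclidean lagrangian is
$$
\mathcal L=\sqrt g\left[\frac{R-2\Lambda}{2\kappa}+\sum_j\bar\Psi_j(\gamma^\mu D_\mu+m_{0j})\Psi_j\right]+\sum_j\frac{i}{2g_j^2}\,\varepsilon^{\mu\nu\rho}F^j_{\mu\nu}A^j_\rho .\tag{2.1}
$$
The factor $i$ corresponds to a real Minkowskian action. Each group has a $U(N_j)$ flavor symmetry and its own charge conjugation $C_j$.

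The functional weight is $e^{-S}$, the sphere has $R>0$, and $\kappa>0$. This is the sign of the Einstein term used in topologically massive gravity, that is, a negative Newton constant.

**Variables.** Write the dreibein $E$ and the fermions as
$$
E^a_\mu=\frac{\kappa\chi^2}{8}\,e^a_\mu,\qquad e=\exp(h/2),\qquad \Psi_j=\frac{8}{\kappa\chi^2}\,\psi_j,\tag{2.2}
$$
where $h_{\mu\nu}$ is symmetric and traceless. This fixes the local Lorentz symmetry and is otherwise just a change of variables. Hats refer to the unimodular metric $\hat g=e^h$. Up to a total derivative,
$$
\mathcal L=\frac12\hat g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi+\frac{\hat R\chi^2}{16}+\frac{\lambda\chi^6}{N^2}+\sum_j\bar\psi_j\left(\hat\gamma^\mu\hat D_\mu+\frac{y_j\chi^2}{N}\right)\psi_j+\mathcal L_{\rm CS}.\tag{2.3}
$$
The dimensionless couplings are
$$
\lambda=-\frac{\kappa^2N^2\Lambda}{512},\qquad y_j=\frac{\kappa Nm_{0j}}8,\qquad t_j=\frac{32}{g_j^2N_j}.\tag{2.4}
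$$
The lagrangian is even in $\chi$. A diffeomorphism $\xi^\mu$ is now accompanied by a Weyl transformation with parameter $c=-\partial_\mu\xi^\mu/3$, which preserves $\det e=1$. I impose the gauge conditions $\partial_\mu h_{\mu\nu}=0$ and $\partial_\mu A^j_\mu=0$ with Lagrange multipliers.

**The expansion.** Let $N\to\infty$ with $\nu_j$ and the couplings (2.4) fixed, and with $\chi,\psi\sim\sqrt N$. The action and the closed fermion loops are then both of order $N$, so the fermion bubbles belong to the bosonic propagators. Each vertex function receives finitely many diagrams at each order.

At large momenta the graviton propagator is $-512P/(Np^3)$, where $P$ is the transverse traceless projector. The photon and fermion propagators fall like $1/p$. Those of $\chi$ and of the ghosts fall like $1/p^2$.

**Power counting.** All these propagators scale canonically if
$$
[h]=0,\qquad[\chi]=\tfrac12,\qquad[\psi]=[A]=1,\qquad[\xi]=-1,\qquad[\eta]=0,\tag{2.5}
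$$
where $\xi$ and $\eta$ are the diffeomorphism and $U(1)$ ghosts. The antifield $\Phi^*$, which is the source of the BRST variation of $\Phi$, has dimension $3-[\Phi]$. The antighosts appear only through shifts of $h^*$ and $A^*$.

Every vertex has dimension 3. Hence the superficial degree of divergence of a diagram is 3 minus the total dimension of its external legs. Since the internal graviton and photon lines are transverse, the ghost vertices vanish for a constant external $\xi$. Therefore $\xi$ appears in the counterterms only differentiated.

**Framework.** I use two standard results of renormalization theory.

i) Once the subdivergences are subtracted, the divergences are local, with dimension bounded by power counting. They are polynomial in $\chi$ and do not depend on the background about which $\chi$ is expanded, nor on the infrared regulator, where one is needed.

ii) The violation of a Ward identity is the insertion of a local functional subject to the same bound (the quantum action principle [13]).

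These results rest on the locality of the vertices and the scaling of the propagators. They are the usual basis of all-order statements in the $1/N$ expansion; see [14] for a detailed treatment of a three-dimensional model. All series below are formal series in $1/N$.

As in [5], a theory is called *finite* if it is generally covariant and gauge invariant, and the dependence of its effective action $\Gamma$ on the subtraction scale $\mu$ can be absorbed by field redefinitions. A renormalization of $\chi$ is a constant rescaling of the metric, so it is such a redefinition.

## 3. Finiteness to all orders

**Statement.** *Suppose that the beta functions of $\lambda$ and $y_j$ at order $1/N$ have a common zero at which their Jacobian matrix is invertible. Then there are series $\lambda(N)$ and $y_j(N)$, starting from that zero, for which the theory (2.1) is finite to all orders in $1/N$. They are unique in a given subtraction scheme.*

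If the model has a discrete symmetry, it suffices to consider the couplings that respect it. The proof has four steps.

**The consistency condition.** Assume that the Slavnov-Taylor identity $\mathcal S(\Gamma)=0$ holds below the relative order $N^{-n}$. By ii), its violation at that order is the insertion of a local functional $\mathcal A$ of ghost number 1 and dimension at most 3. Let $s$ be the classical BRST operator, acting on fields and antifields, and let $\mathcal S_\Gamma$ be the linearization of $\mathcal S$. The identity $\mathcal S_\Gamma\mathcal S(\Gamma)=0$ gives
$$
s\mathcal A=0.\tag{3.1}
$$

One point is special to the $1/N$ expansion: closing the fermion lines of $\mathcal A$ into a loop costs no power of $N$. By power counting, $\mathcal A$ is at most bilinear in the fermions. A single fermion loop has no logarithmic divergence in three dimensions, so it can be defined covariantly, without a scale, and consistently with the fermion field equation. The terms of the identity with external fermions give the fermionic part of (3.1). The loop terms are this same vanishing expression closed into a loop. The remaining terms give the bosonic part of (3.1).

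**The anomalies.** I now show that every solution of (3.1) has the form
$$
\mathcal A=sX+\int c\left(r_\lambda\frac{\chi^6}{N^2}+\sum_jr_j\frac{\chi^2\bar\psi_j\psi_j}{N}\right),\tag{3.2}
$$
where $X$ is local, polynomial in $\chi$ and allowed by power counting.

Restore the Lorentz and Weyl symmetries, with independent ghosts $\theta^{ab}$ and $c$. This adds only trivial pairs and preserves polynomiality in $\chi$. By Lemma 3.1 of [15], solving (3.1) modulo $sX$ is equivalent to finding the cohomology of $\tilde s=s+d$ at total degree 4. The total degree is ghost number plus form degree. By Lemma 5.1 of [15], trivial pairs can be dropped.

The variables that remain for a diffeomorphism- and Weyl-invariant theory are described in [16]. They are of two kinds:

- The anticommuting connections $\tilde E^a=(dx^\mu+\xi^\mu)e^a_\mu$, $\tilde\theta^{ab}$, $c$, $\tilde b_a=\partial_ac+\dots$ and $\tilde\eta_j$. They have degree 1, and $\tilde sc=\tilde E\cdot\tilde b$.
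- The tensors. Here these are $\chi$, $\psi$, $F$, the Cotton tensor, the antifields, and their conformally covariant derivatives $D_a$.

On tensors, $\tilde s$ acts as $\tilde E\cdot D+\tilde b\cdot K+\delta$, plus Lorentz, Weyl and gauge rotations. Here $K_a$ generates special conformal transformations. The operator $\delta$ maps antifields to field equations, and ghost antifields to Noether identities.

The Lorentz and Weyl generators form a reductive algebra. Hence the part of a cocycle of highest order in $\tilde\theta$ can be taken to be a polynomial in $c$ and $\Theta=\mathrm{tr}\,\tilde\theta^3$, with Lorentz-invariant coefficients of weight zero. The weight is $-1$ for $\tilde E$, $+1$ for $\tilde b$, and equals the dimension for a tensor. This also disposes of the terms of $\mathcal A$ with dimension smaller than 3.

There are at most three factors $\tilde E$, so only tensors of dimension at most 3 occur. Taking into account $C_j$, flavor symmetry and $\chi\to-\chi$, the general form without $\tilde\eta$ is
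$$
\omega=a_1(\tilde E\cdot\tilde b)^2+a_2\tilde E^3\,\tilde b\cdot D\chi^2+c\left[a_3\,\varepsilon_{abc}\tilde E^a\tilde E^b\tilde b^c\chi^2+\tilde E^3\mathcal O\right]+\Theta\left[a_4\tilde E^3c^*+a_5c\right].
$$
Here $\tilde E^3$ is the volume form and $\mathcal O$ is a scalar of dimension 3 without antifields.

The terms of $\tilde s\omega$ proportional to $\Theta$ are $a_4\tilde E^3\delta c^*$ and $a_5\tilde E\cdot\tilde b$. They are independent, so $a_4=a_5=0$. Next, remove $a_1$, $a_3$ and $a_2$, in this order, by subtracting the $\tilde s$-variations of multiples of
$$
c\,\tilde E\cdot\tilde b,\qquad c\,\varepsilon_{abc}\tilde E^a\tilde E^bD^c\chi^2,\qquad \varepsilon_{abc}\tilde E^a\tilde E^b\tilde b^c\chi^2 .
$$
What is left is $c\tilde E^3\mathcal O$, which is closed only if $K_a\mathcal O=0$. The solutions are
$$
\chi^6,\qquad\chi^2\bar\psi_j\psi_j,\qquad\chi D^2\chi,\qquad\bar\psi_j\gamma\cdot D\psi_j .
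$$
The last two are traded for the first two by subtracting $\tilde s(c\tilde E^3\chi^*\chi)$ and $\tilde s(c\tilde E^3\psi_j^*\psi_j)$.

It remains to exclude terms with $\tilde\eta_j$. This connection must multiply a $C_j$-odd tensor, and there is no room for two such connections. Drop the index $j$. Let $J$ be the current, ${}^*\!F$ the dual field strength, and $(\psi^*\psi)_-$ the $C$-odd bilinear. The general form is
$$
\tilde\eta\left[c\,\varepsilon_{abc}\tilde E^a\tilde E^bV^c+\tilde E^3\left(a_6\,\tilde b\cdot A^*+a_7\,c\,D\cdot A^*+a_8\,D\cdot J+a_9\,c\,(\psi^*\psi)_-\right)\right],
$$
where $V$ is a combination of $J$ and ${}^*\!F$. Remove $a_6$, $a_7$ and $a_8$, in this order, with the variations of
$$
\tilde\eta\,c\,\varepsilon_{abc}\tilde E^a\tilde E^bA^{*c},\qquad\tilde\eta\,c\,\tilde E^3\eta^*,\qquad\tilde\eta\,\tilde E^3(\psi^*\psi)_- .
$$
The $c$-independent part of the variation of the remainder is proportional to $\tilde\eta\tilde E^3\,\tilde b\cdot V$, so $V=0$. Then $a_9=0$, because $\delta(\psi^*\psi)_-\ne0$. This proves (3.2). The term $sX$ is cancelled by the finite counterterm $-X$.

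**The anomalies are the beta functions.** Consider $\mathcal G=\int x^\mu\,\delta/\delta\xi^\mu$, which replaces a ghost with a dilatation. A dilatation $\delta_D$ acts linearly on the variables (2.2), with the weights (2.5). By ii), $\mathcal G\Gamma$ equals $\int\Phi^*\delta_D\Phi$ plus the insertion of a local functional $X'$ of ghost number $-1$. Applying $\mathcal G$ to the broken Slavnov-Taylor identity gives, up to signs,
$$
\delta_D\Gamma=\mathcal S_\Gamma(X'\cdot\Gamma)+\mathcal G\mathcal A .\tag{3.3}
$$

By dimensional analysis, the left-hand side is $\mu\,\partial\Gamma/\partial\mu$. The first term on the right is a field redefinition. In the second, $\mathcal G$ replaces $c$ with $-1$. Thus (3.3) is the renormalization-group equation, and $r_\lambda,r_j$ coincide with $\beta_\lambda,\beta_{y_j}$ up to a common sign.

In particular, when the $r$'s vanish no coupling runs. This includes the couplings $t_j$ and the coefficient of the Lorentz-Chern-Simons term, which can be kept equal to zero, as in [4].

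**Induction.** Collect the couplings into a vector $\mathbf g=(\lambda,y_j)$ and write $\mathbf g=\mathbf g_0+\mathbf g_1/N+\dots$. Choosing $\mathbf g_0$ at the given zero removes the anomaly at order $1/N$.

Suppose that the anomaly has been removed below order $N^{-n}$, by fixing $\mathbf g_0,\dots,\mathbf g_{n-2}$. The coefficient $\mathbf g_{n-1}$ adds an invariant term to the action, so it does not spoil the lower orders. At order $N^{-n}$ the anomaly is
$$
\pm\,\mathcal J\mathbf g_{n-1}+\mathbf f_n(\mathbf g_0,\dots,\mathbf g_{n-2}),
$$
where $\mathcal J$ is the Jacobian matrix of the first-order beta functions. Since $\mathcal J$ is invertible, exactly one value of $\mathbf g_{n-1}$ makes this vanish. The Slavnov-Taylor identity therefore holds to all orders, and (3.3) shows that the theory is finite.

The same matrix $\mathcal J$ is inverted at every step. It replaces the infinitely many matrices of [5].

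## 4. The two models and their propagators

**Model A** has a single charged group, with couplings $y$, $\lambda$ and $t$. Free fermions correspond to $t=\infty$.

**Model B** has $N/2$ neutral massless fermions and two charged groups of $N/4$ fermions each, with couplings $(y,t)$ and $(-y,-t)$. Parity, combined with the exchange of the charged groups, is a symmetry. It forbids a mass for the neutral fermions and a Lorentz-Chern-Simons term.

To treat the two models together, let $\nu$ be the fraction of massive fermions and $k$ the number of photons. Let $\epsilon$ be the average over all fermions of the sign multiplying $y$. Then
$$
(\nu,k,\epsilon)=(1,1,1)\ \text{ in A},\qquad(\nu,k,\epsilon)=(\tfrac12,2,0)\ \text{ in B}.
$$
For a constant background $\chi$, define
$$
v=\chi^2/N,\qquad m=yv,\qquad M=16v,\qquad Y=\nu y^2.
$$
Each fermion contributes $|m|^3/6\pi$ to the potential, so the leading potential is
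$$
U_0=Nv^3\left(\lambda+\frac{\nu|y|^3}{6\pi}\right).\tag{4.1}
$$

**Fermion bubbles.** The dispersive integral of the two-body phase space is
$$
\frac1\pi\int_{4m^2}^\infty\frac{ds}{\sqrt s\,(s+p^2)}=\frac{\alpha(p)}{p},\qquad\alpha(p)=\frac2\pi\arctan\frac{p}{2|m|}.
$$
The squared pair-creation amplitudes are proportional to $s-4m^2$ for $\bar\psi\psi$, to $(\sqrt s\pm2m)^2$ for the two helicities of the current, and to $(s-4m^2)(\sqrt s\pm2m)^2$ for those of the stress tensor.

One fermion therefore contributes kernels $\Pi$, $Q_\pm/16$ and $-F_\pm/512$ to the fluctuations of $m$, $A$ and $h$, with
$$
\begin{aligned}
\Pi&=\frac{p^2+4m^2}{8p}\,\alpha+\frac{|m|}{2\pi},\\
Q_\pm&=\frac{(p\pm2im)^2}{p}\,\alpha+\frac{4|m|}{\pi},\\
F_\pm&=(p^2+4m^2)\,Q_\pm\mp\frac{16i}{\pi}m|m|\,p .
\end{aligned}\tag{4.2}
$$
The normalizations are those of the massless bubbles; see [8] for the graviton. The polynomial terms are fixed by the following requirements:

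- $\Pi(0)$ is the second derivative of $|m|^3/6\pi$.
- Covariance requires $Q_\pm=O(p)$ and $F_\pm=O(p^2)$ at small $p$.
- At large $p$ there is no term linear in $|m|$, because the first condensate is $\langle\bar\psi\psi\rangle\propto m|m|$.
- The Chern-Simons terms are normalized at large $p$.

As a check, $F_\pm\simeq16|m|p^2/3\pi$ at small $p$. This reproduces the term $|m|\sqrt gR/48\pi$ of the heat-kernel expansion.

**Kernels.** The three kinds of fluctuations do not mix. Their kernels are
$$
\begin{aligned}
K^h_\pm&=-\frac N{512}\Big(Mp^2+\sum_j\nu_jF^{(j)}_\pm\Big),\\
K^\chi&=p^2+4Yv\,\Pi+\Big(30\lambda+\frac{\nu|y|^3}{\pi}\Big)v^2,\\
K^A_\pm&=\frac{\nu N}{16k}\left(Q_\pm\pm itp\right).
\end{aligned}\tag{4.3}
$$
The orientation is chosen so that the last formula holds with this relative sign. The two photons of model B give equal contributions.

## 5. The beta functions at order 1/N

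I extract the beta functions from the effective potential, as is done in scalar $\phi^6$ theory [17]. Let $L$ be the logarithm of the ultraviolet cutoff divided by $\mu$.

**Effective potential.** Write each kernel as its leading term times $1+b_1/p+b_2/p^2+b_3/p^3+\dots$. Its contribution $\frac12\int\frac{d^3p}{(2\pi)^3}\ln K$ contains
$$
\frac L{4\pi^2}\left(b_3-b_1b_2+\frac{b_1^3}3\right).\tag{5.1}
$$
The ghost determinants do not depend on $\chi$. With $w_\pm=1/(1\pm it)$, formulas (4.2) and (4.3) give:

| mode | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|
| $h_\pm$ | $16v\pm4i\epsilon m$ | $\mp\frac{32i}{\pi}\epsilon m\lvert m\rvert$ | $\frac{64\nu}{3\pi}\lvert m\rvert^3\pm16i\epsilon m^3$ |
| $\chi$ | $\frac12Yv$ | $\left(30\lambda+\frac{\nu}{\pi}\lvert y\rvert^3\right)v^2$ | $2\nu y^4v^3$ |
| $A_\pm$ | $\pm4imw_\pm$ | $-w_\pm\left(4m^2\pm\frac{16i}{\pi}m\lvert m\rvert\right)$ | $\frac{64}{3\pi}w_\pm\lvert m\rvert^3$ |

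Define
$$
u=\frac1{1+t^2},\qquad\rho=u(3u-2),\qquad\sigma=tu^2(5-8u).
$$
Summing (5.1) over all modes gives the logarithmic divergence
$$
\begin{aligned}
U_1=\frac{Lv^3}{2\pi^2}\bigg\{&\frac{4096}3-256\epsilon^2y^2+\nu y^4+\frac{Y^3}{48}-\frac{15}2Y\lambda+\frac{32}3k\sigma y^3\\
&+\frac{|y|^3}\pi\left[\frac{64\nu}3-128\epsilon^2-\frac{\nu Y}4-\frac{128}3k\rho\right]\bigg\}.
\end{aligned}\tag{5.2}
$$

**Kinetic term of $\chi$.** Three diagrams have to be considered.

The first is the graviton tadpole. Since $P$ has trace 2,
$$
\tau\equiv\langle h_{\mu\nu}h_{\mu\nu}\rangle=-\frac{1024}N\int\frac{d^3q}{(2\pi)^3q^3}=-\frac{512L}{\pi^2N}.
$$
It multiplies the kinetic term by $1+\tau/6$.

The second is the exchange of a graviton. It converges, because transversality gives two external momenta at each vertex. The term $\hat R\chi^2$ has no vertex linear in a transverse traceless $h$, and its tadpole gives no logarithm.

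The third contains a fermion bubble and a $\chi$ line:
$$
\frac{4Y}N\int\frac{d^3q}{(2\pi)^3}\,\frac{q/8}{(q+p)^2}\;\longrightarrow\;\frac{YL}{12\pi^2N}\,p^2 .
$$

The kinetic term is therefore multiplied by $1+zL$, with
$$
z=\frac{Y-1024}{12\pi^2N}.\tag{5.3}
$$

**Totals.** Normalizing $\chi$ canonically adds $-3zLU_0$ to the potential. The renormalization of the fermions affects it only through $y$, and redefinitions of $h$ vanish at $h=0$ by rotational invariance. Hence
$$
U_1-3zLU_0=-L\left(\beta_\lambda\partial_\lambda+\beta_y\partial_y\right)U_0 .
$$
The beta functions are polynomial in $y$. So the terms proportional to $|y|^3$ determine $\beta_y$, and the others determine $\beta_\lambda$:
$$
\beta_y=\frac y{3\pi^2N}\left[Y-320+\frac{384\epsilon^2+128k\rho}\nu\right],\tag{5.4}
$$
$$
\beta_\lambda=-\frac1{\pi^2N}\left[(256-4Y)\lambda+\frac{2048}3-128\epsilon^2y^2+\frac{\nu y^4}2+\frac{Y^3}{96}+\frac{16}3k\sigma y^3\right].\tag{5.5}
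$$

**Checks.** At $t=0$ the photon term of (5.4) is $128/3\pi^2$ divided by the number of fermions that couple to the photon. This is the known anomalous dimension of the singlet mass operator in large-$N$ QED$_3$ [18].

The coefficient $-320$ can be obtained without massive bubbles. The graviton tadpole multiplies the Dirac kinetic term by $1+\tau/24$, and the exchange diagrams converge by transversality. At $Y=0$ this gives
$$
\frac{\beta_y}y=z+\frac\tau{24L}=-\frac{256+64}{3\pi^2N}.
$$
A third check, on a curved background, is given in the next section.

## 6. Solution of the finiteness equations

**Model A.** The bracket in (5.4) is $Y+64+128\rho$. Since $\rho\ge-1/3$, it is at least $64/3$ for every $t$. The only zero of the beta functions is therefore
$$
y=0,\qquad\lambda=-\frac83.\tag{6.1}
$$
The Jacobian matrix is triangular. Its diagonal entries, multiplied by $N$, are $(64+128\rho)/3\pi^2$ and $-256/\pi^2$, and neither vanishes.

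By section 3 the theory is finite to all orders, and (2.4) turns (6.1) into (1.1). For free fermions $\rho=\sigma=0$, and parity gives $m_0=0$ exactly. This proves statement A. The independent parameters are $\kappa$ and $g$, as in [5].

**Check on the sphere.** The value (6.1) can be derived on shell, without the variables (2.2). Take a three-sphere of radius $r=\Lambda^{-1/2}$, and set $M=128/\kappa N$, which is the value of $16v$ when $E=e$.

The transverse traceless modes are labelled by $\ell\ge3$ and have multiplicity $2(\ell^2-4)$. The Einstein kernel is proportional to $\ell^2-1$, and the fermion kernel to $\ell(\ell^2-1)$ [19]. Their sum is proportional to $(\ell^2-1)(\ell+Mr)$. The part of the one-loop free energy that can have a logarithmic divergence is thus
$$
\sum_{\ell\ge3}(\ell^2-4)\ln\left(1+\frac{Mr}\ell\right)\;\longrightarrow\;L\left[\frac{(Mr)^3}3-4Mr\right].
$$
It vanishes for $(Mr)^2=12$, that is, for $\Lambda=M^2/12=4096/(3\kappa^2N^2)$. This agrees with (1.1).

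**Model B.** In addition to finiteness, I require that flat space with constant $\chi\ne0$ solve the quantum field equations. The tadpole of $h$ vanishes by rotational invariance, so this is a single equation. At leading order it reads $U_0=0$.

For $y>0$, equations (5.4), (4.1) and (5.5) become
$$
y^2=640-1024\rho,\qquad\lambda=-\frac{y^3}{12\pi},\tag{6.2}
$$
$$
G(y)\equiv\frac{2048}3+\frac{y^4}4+\frac{y^6}{768}+\frac{32}3\sigma y^3-\frac{y^3(128-y^2)}{6\pi}=0.\tag{6.3}
$$
In $G$, the parameter $t>0$ is expressed through $y$ by the first equation of (6.2). The appendix shows that $G$ has a simple zero in the interval $3<y<4$. Its approximate location is
$$
y\simeq3.93,\qquad t\simeq0.344,\qquad\lambda\simeq-1.61.\tag{6.4}
$$

At this point $y\ne0$ and $4Y\ne256$, so the Jacobian of (5.4) and (5.5) with respect to $(y,\lambda)$ is invertible. The theory is therefore finite to all orders for every $t$ near (6.4).

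Since the zero of $G$ is simple, the Jacobian of the three equations with respect to $(y,\lambda,t)$ is invertible too. The induction of section 3 can then be carried out with the tadpole equation included. It determines $t(N)$ so that the vacuum is flat to all orders.

**Absence of tachyon poles.** Let $x=p/2|m|$. The real part of $Q_\pm$ is
$$
\frac{4|m|}\pi\left[1+(x^2-1)\frac{\arctan x}x\right]>0\qquad\text{for }p>0.
$$
So $K^A_\pm$ does not vanish. In model B the imaginary parts of $F_\pm$ cancel between the two charged groups, and the real parts are $(p^2+4m^2)\,\mathrm{Re}\,Q_\pm>0$. So $K^h_\pm$ does not vanish either.

When $U_0=0$, the scalar kernel is
$$
K^\chi=p^2+4Yv\,[\Pi(p)-\Pi(0)].
$$
This is positive because $(1+x^2)\arctan x>x$.

Below the scale $1/\kappa N$ the charged fermions decouple and the photons are topological. What remains is Einstein gravity with zero cosmological constant, coupled with $N/2$ massless free fermions. Its interactions decrease with the energy, so the tadpole equation meets no infrared divergence. This completes the proof of statement B.

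## 7. Limits of the result and four dimensions

There is no conflict with the divergence found in [4]. For massless fermions the graviton propagator is proportional to $1/[p^2(p+M)]$. The loop expansion develops it in powers of $p/M$ before integrating, which makes each term more divergent than the previous one. Here the integral is done first, and the result need not be analytic in $\kappa$. The invertibility hypothesis of [5] is thus bypassed, not proved.

The counterterms are polynomial in $\chi^2$, so the cancellations of model A also occur for $\kappa<0$. In that case $M<0$, and the flat-space graviton propagator has the tachyon pole of [8]. I do not claim that the theory is consistent for that sign. For $\kappa>0$ I have not addressed unitarity beyond the leading propagators, nor the convergence of the series.

The vacuum of model A is de Sitter space, with a radius of order $\kappa N$. Model B shows that this is not a general consequence of finiteness. It uses $t$ as a continuous parameter, as the gauge coupling is in [5]. If the Chern-Simons level is quantized, the theory is still finite, but the vacuum can in general be made flat only up to $1/N$ corrections.

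The construction does not extend to four dimensions. There a single fermion loop already has a Weyl anomaly proportional to $N$. It contains the square of the Weyl tensor and cannot be cancelled by adjusting $\Lambda$ and the masses.

## 8. Conclusions

In the $1/N$ expansion, the finiteness of three-dimensional gravity coupled with fermions reduces to one equation for the cosmological constant and one for each mass. If these equations have a nondegenerate solution at order $1/N$, they can be solved to all orders.

I have verified this condition for the Chern-Simons model of [5] at every coupling, for free fermions, and for a parity-invariant model with a flat vacuum. These finite theories contain only the Einstein, cosmological, Dirac and Chern-Simons terms. They need no assumption about irrelevant operators and no expansion in the energy.

## Appendix

Let $3\le y\le4$. The first equation of (6.2) is solved by
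$$
u=\frac13\left[1+\sqrt{1+\frac{3(640-y^2)}{1024}}\right],
$$
which decreases from $0.8959$ to $0.8939$. For $t>0$,
$$
\sigma=u^{3/2}(1-u)^{1/2}(5-8u).
$$
On this range
$$
\frac{d\ln|\sigma|}{du}=\frac3{2u}-\frac1{2(1-u)}+\frac8{8u-5}\in(0.5,\,0.7),\qquad\left|\frac{du}{dy}\right|=\frac y{1024(3u-1)}<0.0024 .
$$
So $\sigma$ is monotonic, with endpoint values $-0.593$ and $-0.592$. In particular $-0.60<\sigma<-0.59$ and $|d\sigma/dy|<0.002$.

Inserting these bounds in (6.3) gives
$$
G(3)>703-173-171>0,\qquad G(4)<752-402-380<0 .
$$
Moreover,
$$
\frac{G'(y)}{y^2}=y+\frac{y^3}{128}+32\sigma+\frac{32}3y\frac{d\sigma}{dy}-\frac{384-5y^2}{6\pi}<4.5-18.8+0.1-16.1<0 .
$$
Hence $G$ has exactly one zero in the interval, and this zero is simple.
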